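\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lap}{\lessapprox}
\newcommand{\gap}{\gtrapprox}
\newcommand{\ov}[1]{\overline{#1}}
\allowdisplaybreaks[1]

\begin{document}

\title[A simpler proof of Maynard's theorem on large moduli]{A simpler proof of Maynard's theorem on primes in arithmetic progressions to large moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maynard showed that a fixed residue class contains the expected number of primes, on average and with absolute values, for moduli up to $x^{11/21-\epsilon}$ having a factor of suitable size. We give a short proof of his theorem, in a slightly wider range.

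The proof is organized around one fact: a convolution containing a prime variable between $\exp((\log x)^{3/4})$ and $x^{1/7}$ is equidistributed. Given this, Linnik's identity leaves only fourfold convolutions and the ordinary divisor functions $\tau_k$ with $k\le3$. The same fact removes the difficult cross terms from the dispersion method. We need neither Harman's sieve nor any new estimate for the triple divisor function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\pi(x;q,a)$ count the primes $p\le x$ with $p\equiv a\Mod q$. By the Bombieri--Vinogradov theorem, $\pi(x;q,a)$ is close to $\pi(x)/\phi(q)$ on average over $q\le x^{1/2-\epsilon}$ coprime to $a$. Bombieri, Fouvry, Friedlander and Iwaniec \cite{BFI1,BFI2,Fouvry} reached larger moduli, either with special weights in place of absolute values or with a small saving. Zhang \cite{Zhang} and Polymath \cite{Polymath} did so for moduli without large prime factors. The following theorem of Maynard \cite[Theorem 1.1]{Maynard} asks only that the moduli have one factor of a suitable size.

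\begin{theorem}[Maynard]\label{thm:Maynard}
Fix $a\in\mathbb Z$ and $\epsilon,A>0$. If
\[
Q_1Q_2^2<x^{1-100\epsilon},\qquad Q_1^{12}Q_2^7<x^{4-100\epsilon},\qquad Q_1^{20}Q_2^{19}<x^{10-100\epsilon},
\]
then
\begin{equation}\label{eq:Main}
\sum_{\substack{q_1\le Q_1,\ q_2\le Q_2\\ (q_1q_2,a)=1}}\Bigl|\pi(x;q_1q_2,a)-\frac{\pi(x)}{\phi(q_1q_2)}\Bigr|\ll_{a,\epsilon,A}\frac{x}{(\log x)^A}.
\end{equation}
\end{theorem}

Our purpose is to give a much shorter proof. The argument yields the following version at no extra cost.

\begin{theorem}\label{thm:Main}
Fix $a\in\mathbb Z$ and $\epsilon,A>0$. Then \eqref{eq:Main} holds whenever
\begin{equation}\label{eq:Hyp}
Q_1Q_2^2\le x^{1-3\epsilon},\qquad Q_1^{12}Q_2^7\le x^{4-3\epsilon},\qquad Q_1Q_2\le x^{11/21-3\epsilon}.
\end{equation}
\end{theorem}

The product of the first and third conditions of Theorem \ref{thm:Maynard} is $(Q_1Q_2)^{21}<x^{11-200\epsilon}$, so Theorem \ref{thm:Main} contains Theorem \ref{thm:Maynard}. When $Q_1Q_2$ is close to $x^{11/21}$, it allows $Q_1$ to lie anywhere between $x^{1/21}$ and $x^{1/15}$, and not only near $x^{1/21}$.

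\subsection{Comparison with previous work}
The only earlier proof of Theorem \ref{thm:Maynard} that we know is the original one. Later papers go in other directions. For instance, Li \cite{Li} refines the sieve and drops the third condition when the absolute values are replaced by weights $\lambda_{q_1}\lambda'_{q_2}$, and Pascadi \cite{Pascadi} sharpens the triple convolution estimates.

The proof in \cite{Maynard} combines seven convolution estimates by means of Harman's sieve, Heath-Brown's identity and the fundamental lemma. Five of the estimates are proved there and two are quoted from \cite{BFI2}. We simplify it in three ways.

\begin{enumerate}
\item \emph{The decomposition.} A single use of Linnik's identity and a division into three cases replace \cite[\S\S7--12]{Maynard}. The terms with at most three factors are never cut into ranges. They remain complete divisor functions, to which Heath-Brown's 1986 theorem on $\tau_3$ applies as it stands. This removes the estimate for triple divisor sums twisted by a fourth sequence \cite[\S\S19--20]{Maynard}. It also removes the Type II range $[x^{3/7},x^{4/7}]$ and the appeal to \cite[Theorem 5*]{BFI2}.

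\item \emph{The dispersion method.} From each long sequence we subtract a model which has the same sum and contains a short prime variable. The dispersion then has no cross term, so the exponential sums of \cite[Lemmas 17.2 and 18.3]{Maynard} do not arise.

\item \emph{The triple convolution.} We use Maynard's de-amplification, but only to break a tie. An amplifier of length $x^{5\eta}$, with $\eta$ tiny, is enough, and its length need not be tracked off the diagonal. We also complete a different variable, after which one substitution separates the weights. One counting lemma and one application of the Deshouillers--Iwaniec bound then replace \cite[Lemmas 18.5--18.9]{Maynard}.
\end{enumerate}

We use no result proved in \cite{Maynard}, and we quote no convolution estimate beyond $x^{1/2}$ other than the classical ones for $\tau_2$ and $\tau_3$. Apart from the Siegel--Walfisz and Bombieri--Vinogradov theorems and the large sieve, the quoted results are Lemmas \ref{lem:Divisor}, \ref{lem:Weil}, \ref{lem:DI12} and \ref{lem:DI9}. The underlying deep inputs are therefore those of \cite{Maynard}: the bounds of Weil, Deshouillers--Iwaniec and Kim--Sarnak, and, through Heath-Brown's theorem, those of Deligne.

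The exponential sum estimates, which we prove in full, are not new in substance. Section \ref{sec:Small} is a variant of Maynard's small divisor estimate with one more variable outside the Cauchy--Schwarz inequality; this accounts for the wider range. Sections \ref{sec:Fouvry} and \ref{sec:Zhang} follow Maynard's versions of arguments of Fouvry \cite{Fouvry} and Zhang \cite{Zhang}. Section \ref{sec:BFI} follows \cite[Theorems 3 and 4]{BFI2} and Maynard's refinement of the latter. Reducing primes to divisor functions by means of a short factor goes back to Fouvry \cite{Fouvry}, and factors of size $x^{o(1)}$ were exploited by Fouvry and Radziwi\l\l\ \cite{FR}. Subtracting a model to remove a main term is a familiar device; see for example \cite{HBCubic}.

\section{Outline}

Let the moduli have size $Q$, and put $y=\exp((\log x)^{3/4})$ and $z=x^{1/7+\epsilon}$. We first show that a convolution with a prime variable in $(y,z]$ is equidistributed. Up to such convolutions, sifting by the primes below $z$ is the same as sifting by the primes below $y$, and the latter is essentially convolution with a sequence of length $x^\eta$.

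Linnik's identity expresses the primes through products of $k\le6$ integers free of primes below $z$. For $k\le3$ the preceding remark reduces matters to $\tau_1$, $\tau_2$ and $\tau_3$. It also disposes of any term with a factor longer than $T=x^\epsilon Q$. What is left can be grouped into four factors of lengths $T\gg N_1\ge N_2\ge N_3\ge N_4\gg z$. Either they split into two groups, each of length $O(T)$, or $N_2N_3>T$, or both $N_1N_4$ and $N_2N_3N_4$ exceed $T$. Each possibility needs one estimate.

All our estimates start from the same dispersion inequality, Proposition \ref{prop:Dispersion}. Each then uses Cauchy--Schwarz once more, counts the diagonal terms, and applies one quoted bound to the others.

\begin{center}
\begin{tabular}{lll}
Situation & Bound used & Section\\ \hline
prime variable in $(y,x^{1/20}]$ & Weil & \ref{sec:Small}\\
prime variable in $(x^{1/20},z]$ & Deshouillers--Iwaniec & \ref{sec:Fouvry}\\
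two groups of length $O(T)$ & Weil & \ref{sec:Zhang}\\
$N_2N_3>T$ & Deshouillers--Iwaniec & \ref{sec:CaseA}\\
$N_1N_4>T$ and $N_2N_3N_4>T$ & Deshouillers--Iwaniec, Kim--Sarnak & \ref{sec:CaseB}
\end{tabular}
\end{center}

\section{Notation and first reductions}

Theorem \ref{thm:Main} is trivial for $a=0$, and decreasing $\epsilon$ weakens its hypotheses. So we fix $a\ne0$ and $0<\epsilon<10^{-3}$, and then fix $\eta>0$ sufficiently small in terms of $\epsilon$. We take $x$ to be large. The letter $A$ denotes an arbitrarily large constant, and implied constants may depend on $a,\epsilon,\eta,A$. Put
\[
\cL=\log x,\qquad w=\exp(\cL^{1/4}),\qquad y=\exp(\cL^{3/4}),\qquad z=x^{1/7+\epsilon}.
\]
We write $X\lap Y$ if $X\ll x^{O(\eta)}Y$ with an absolute constant in the exponent, and $X\approx Y$ if $X\lap Y\lap X$. This notation absorbs logarithms and divisor functions.

By $n\sim N$ we mean $N\le n<2N$. The least and greatest prime factors of $n$ are $P^-(n)$ and $P^+(n)$, with $P^-(1)=\infty$ and $P^+(1)=1$. We put $e(u)=e^{2\pi iu}$ and $\widehat g(\xi)=\int g(u)e(-u\xi)\,du$. A bar over an integer denotes its inverse to the modulus at hand, and $S(m,n;c)$ is the Kloosterman sum. A \emph{weight} is a real smooth function $g$, supported in a fixed compact subset of $(0,\infty)$, with $g^{(j)}\ll_j1$. We let $\psi\ge0$ be a weight equal to $1$ on an interval so large that $\psi(n/N)$ majorizes each condition $n\asymp N$ to which we apply it.

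The sequences that we convolve are real. We call $f$ \emph{divisor-bounded} if $|f(n)|\le(\tau(n)\cL)^{O(1)}$, and say that $f$ has \emph{length} $N$ if it is supported on $n\asymp N$. A list of lengths $N_1,\dots,N_k$ is \emph{full} if $x^{1-\eta}\ll N_1\cdots N_k\ll x$. All estimates are uniform in the sequences, given the implied constants in the hypotheses.

\begin{definition}[Admissible sequences]
A sequence $\beta$ of length $N$, where $y\ll N\ll x$, is \emph{admissible} if $|\beta_n|\le\cL^{O(1)}$, if $P^-(n)\gg\min(N,x^{1/14})$ on its support, and if, for every $A$,
\begin{equation}\label{eq:SW}
\sum_n\beta_n\chi(n)\ll N\cL^{-A}\quad\text{for all non-principal $\chi$ of modulus at most $\cL^A$.}
\end{equation}
\end{definition}

Let $I\subseteq[N,2N)$ be an interval. The indicator function of the primes in $I$ is admissible by the Siegel--Walfisz theorem. So is the indicator function of the $n\in I$ with $P^-(n)>z$, as one sees by summing over the largest prime factor first. A convolution of two admissible sequences of lengths $\gg x^{1/14}$, with total length $\ll x$, is admissible.

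\subsection{Reducing the moduli}
Rankin's trick with exponent $1/\log u$ gives, for large $u$,
\begin{equation}\label{eq:Rankin}
\sum_{b>V,\ P^+(b)\le u}\frac1b\ll(\log u)^{O(1)}\exp\Bigl(-\frac{\log V}{\log u}\Bigr).
\end{equation}
A modulus $d$ occurs at most $\tau(d)$ times in \eqref{eq:Main}, and its term is trivially $O(x\cL/d)$. By Cauchy--Schwarz it is therefore enough to count each $d$ once. The Bombieri--Vinogradov theorem deals with $d\le x^{1/2-\eta}$. The trivial bound and \eqref{eq:Rankin} deal with the $d$ divisible by the square of a prime $p>w$, and with those whose $w$-smooth part exceeds $\exp(\cL^{1/2})$.

For each remaining $d$ choose one factorization $q_1q_2$ from \eqref{eq:Main}. As in \cite{Zhang,Polymath}, move the primes $p\le w$ into a separate factor $q_0$. After a dyadic subdivision we are left with a set $\mathcal D$ of moduli coprime to $a$, each having a fixed factorization into pairwise coprime parts
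\[
d=q_0q_1q_2,\qquad q_i\sim Q_i,\qquad P^-(q_1q_2)>w.
\]
Here $Q_i\ge1$ and $Q_0\le\exp(\cL^{1/2})$. The new $Q_1,Q_2$ are no larger than the old ones, so they satisfy \eqref{eq:Hyp}. Put
\[
Q=Q_0Q_1Q_2,\qquad T=x^\epsilon Q.
\]
Then
\begin{equation}\label{eq:Q}
x^{1/2}\lap Q\lap x^{11/21-3\epsilon},\qquad Q^2\lap x^{1-3\epsilon}Q_1,\qquad Q_1^5Q^7\lap x^{4-3\epsilon}.
\end{equation}
The last bound gives $Q_1\lap x^{4/5}Q^{-7/5}$. Together with the first, this implies
\begin{equation}\label{eq:Q1}
Q_1\lap x^{1/10},\qquad Q_1Q^2\lap x^{39/35},\qquad Q_1Q^7\lap x^{56/15}.
\end{equation}

\begin{definition}[Negligible sequences]
For a finitely supported $f$ let
\[
\Delta(f;d,b)=\sum_{n\equiv b\Mod d}f(n)-\frac1{\phi(d)}\sum_{(n,d)=1}f(n).
\]
We call $f$ \emph{negligible} if $\sum_{d\in\mathcal D}|\Delta(f;d,a)|\ll x\cL^{-A}$ for every $A$.
\end{definition}

Since $d$ has $O(\cL)$ prime factors, it suffices to show that the indicator function of the primes $p\le x$ is negligible.

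\subsection{Small sets and separation of variables}
Let $f$ be divisor-bounded and supported on $S$ integers $n\ll x$. Treating $n=a$ separately and using Cauchy--Schwarz, we have
\begin{equation}\label{eq:Trivial}
\sum_{d\in\mathcal D}|\Delta(f;d,a)|\ll\cL\sum_{n\ne a}|f(n)|\tau(|n-a|)+Q\cL^{O(1)}\ll\bigl((xS)^{1/2}+Q\bigr)\cL^{O(1)}.
\end{equation}

\begin{lemma}[Separation of variables]\label{lem:Sep}
Let $f_1,\dots,f_k$ be divisor-bounded, with $k=O(1)$. Form $f$ from $f_1*\dots*f_k$ by imposing $n_1\cdots n_k\le x$ and $O(1)$ further conditions $\prod_{i\in J}n_i\le V$ or $\prod_{i\in J}n_i>V$, with $V\ge w$. Suppose that $(f_1\one_{I_1})*\dots*(f_k\one_{I_k})$ is negligible whenever $I_i\subseteq[N_i,2N_i)$ are intervals and the list $N_1,\dots,N_k$ is full. Then $f$ is negligible.
\end{lemma}

\begin{proof}
Cut each variable into intervals $[N,(1+\cL^{-B})N)$. There are $\cL^{O(B)}$ boxes on which all the conditions, together with $n_1\cdots n_k>x^{1-\eta}$, hold identically. The hypothesis applies to these. The rest of $f$ is supported on integers $n\le x$ which are $O(x^{1-\eta})$ or have a divisor of size $V(1+O(\cL^{-B}))$, where $V$ is $x$ or one of the other thresholds. There are $O(x\cL^{-B})$ such integers. Now use \eqref{eq:Trivial} with $B$ large.
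\end{proof}

\section{Sieve decomposition}

We deduce Theorem \ref{thm:Main} from two propositions, which are proved in the later sections.

\begin{proposition}[A short prime factor]\label{prop:Short}
Let the list $M,N$ be full, with $y\ll N\ll z$. Let $\alpha$ be divisor-bounded of length $M$, and let $\beta$ be the indicator function of the primes in a subinterval of $[N,2N)$. Then $\alpha*\beta$ is negligible.
\end{proposition}

\begin{proposition}[Four factors]\label{prop:Four}
Let $f_1,\dots,f_4$ be admissible and supported on integers with $P^-(n)>z$. Suppose that their lengths form a full list and satisfy $z\ll N_i\ll T$. Then $f_1*f_2*f_3*f_4$ is negligible.
\end{proposition}

We also need the classical results on the first three divisor functions.

\begin{lemma}[Divisor functions]\label{lem:Divisor}
For $k=1,2,3$ and $X\ge2$,
\[
\sum_{d\le X^{11/21-\epsilon}}\max_{(b,d)=1}|\Delta(\tau_k\one_{[1,X]};d,b)|\ll\frac{X}{(\log X)^A}.
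\]
\end{lemma}

\begin{proof}
The case $k=1$ is trivial. The case $k=2$ follows from the theorem of Selberg and Hooley that $\tau_2$ has exponent of distribution $2/3$; see \cite{HBFourth}. For $k=3$, Heath-Brown \cite[Theorem 2]{HBDivisor} bounds the sum over $d\le Y$ by $X^{40/51+o(1)}Y^{7/17}$. The statement in this form is in \cite[\S1.1]{FKM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main} assuming Propositions \ref{prop:Short} and \ref{prop:Four}]
In this proof every convolution is restricted to $n\le x$. Let $\rho_u$ be the indicator function of $P^-(n)>u$, and let $F=\rho_z-\one_{\{1\}}$. Taking the logarithm of the Euler product of $\rho_z$ gives Linnik's identity \cite{Linnik}: for $n\le x$,
\[
\sum_{k=1}^6\frac{(-1)^{k-1}}kF^{*k}(n)=
\begin{cases}1/j&\text{if $n=p^j$ with $p>z$ and $j\ge1$,}\\0&\text{otherwise.}\end{cases}
\]
The sum stops at $6$ because $z^7>x$. The right side differs from the indicator function of the primes on $O(x^{1/2})$ integers. By \eqref{eq:Trivial} it suffices to show that each $F^{*k}$ is negligible.

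Let $\mathbf p$ be the indicator function of the primes in $(y,z]$. Let $\omega(m)$ count these primes dividing $m$, and put $\widetilde\rho=\rho_y/(1+\omega)$. If $n$ is not divisible by the square of such a prime, then
\[
\rho_z(n)=\rho_y(n)-(\mathbf p*\widetilde\rho)(n).
\]
This is Ramar\'e's identity: when $\omega(n)\ge1$, the convolution has $\omega(n)$ terms, each equal to $\rho_y(n)/\omega(n)$. Next, let $\nu$ be the M\"obius function restricted to the $b\le x^\eta$ with $P^+(b)\le y$. Then $\rho_y(n)=(1*\nu)(n)$ unless $n$ has a $y$-smooth divisor exceeding $x^\eta$. Hence
\begin{equation}\label{eq:Key}
\rho_z=1*\nu-\mathbf p*\widetilde\rho+\sigma,
\end{equation}
where $\sigma$ is divisor-bounded and supported on the two exceptional sets just described.

These sets are closed under taking multiples, and by \eqref{eq:Rankin} they contain $O(x\cL^{-A})$ integers up to $x$. So any divisor-bounded convolution involving $\sigma$ is negligible by \eqref{eq:Trivial}. Any such convolution involving $\mathbf p$ is negligible by Lemma \ref{lem:Sep} and Proposition \ref{prop:Short}. Both statements remain true under the cut-offs allowed in Lemma \ref{lem:Sep}. We may therefore replace $\rho_z$ by $1*\nu$ wherever we wish.

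\medskip
\textbf{Case 1: $k\le3$.} Here $F^{*k}$ is a linear combination of $\one_{\{1\}}$ and the $\rho_z^{*i}$ with $1\le i\le3$. Replace $\rho_z^{*i}$ by $\tau_i*\nu^{*i}$. For each $b\le x^{3\eta}$ in the support of $\nu^{*i}$, only moduli coprime to $b$ contribute. Apply Lemma \ref{lem:Divisor} with $X=x/b$ and the class $a\ov b$, and sum over $b$.

\medskip
\textbf{Case 2: $k\ge4$.} Put $F_1=F\one_{[1,T]}$. Then $F^{*k}-F_1^{*k}=\alpha*(\rho_z\one_{(T,\infty)})$ for a divisor-bounded $\alpha$. Replace $\rho_z$ by $1*\nu$, and fix the variables $m\le x/T$ of $\alpha$ and $b\le x^\eta$ of $\nu$. The last variable runs over an interval with coefficient $1$, so its discrepancy is $O(1)$ for each modulus. The total is $\lap Qx/T=x^{1-\epsilon}$.

Finally, apply Lemma \ref{lem:Sep} to $F_1^{*k}$. While there are more than four factors, replace the two shortest by their convolution, whose length is $\ll x^{2/5}\le T$. Proposition \ref{prop:Four} then applies.
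\end{proof}

\section{Estimates for convolutions with four factors}

We now reduce Proposition \ref{prop:Four} to the following two estimates, which are proved in Sections \ref{sec:Zhang} and \ref{sec:BFI}.

\begin{proposition}[Balanced convolutions]\label{prop:Zhang}
Let the list $M,N$ be full, with $N\le M\ll T$. Let $\alpha$ be divisor-bounded of length $M$, and let $\beta$ be admissible of length $N$ with $\sum_n\beta_n=0$. Then $\alpha*\beta$ is negligible.
\end{proposition}

\begin{proposition}[Triple convolutions]\label{prop:Triple}
Let the list $M,D,L$ be full, with $D,L\gg z$, $D\le M$ and $DL\ge T$. Let $\alpha$ be divisor-bounded of length $M$, and let $\gamma,\lambda$ be admissible of lengths $D,L$. Suppose that $\sum_d\gamma_d=0$, that $\lambda$ is supported on primes, and that either
\begin{enumerate}
\item[(a)] $L\le D$, $DL\ll x^{4/7-\epsilon/2}$ and $D^3L^2\ll x^{10/7}$; or
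\item[(b)] $DL^4\ll x^{5/4}$.
\end{enumerate}
Then $\alpha*\gamma*\lambda$ is negligible.
\end{proposition}

The assumption of sum zero costs nothing, for the following reason.

\begin{lemma}[Removing the mean]\label{lem:Mean}
Let $f$ be admissible of length $N\gg z$. There is an admissible $f^\flat$ of length $N$ and sum zero such that $\alpha*(f-f^\flat)$ is negligible whenever $\alpha$ is divisor-bounded of length $M$ and the list $M,N$ is full.
\end{lemma}

\begin{proof}[Proof assuming Proposition \ref{prop:Short}]
Let $\mathbf p_1$ and $\mathbf p_2$ be the indicator functions of the primes $p\sim x^{1/14}$ and $p\sim Nx^{-1/14}$. Take $f^\flat=f-\kappa\,\mathbf p_1*\mathbf p_2$, where $\kappa\ll\cL^{O(1)}$ is chosen to make the sum zero. Proposition \ref{prop:Short} applies to $(\kappa\,\alpha*\mathbf p_2)*\mathbf p_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Four} assuming Propositions \ref{prop:Short}, \ref{prop:Zhang} and \ref{prop:Triple}]
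By Lemma \ref{lem:Mean} we may ignore the conditions of sum zero. Order the factors so that $N_1\ge N_2\ge N_3\ge N_4$. Since $N_1N_2N_3\ll x/z=x^{6/7-\epsilon}$, we have $N_3=o(z^2)$. Thus $f_3$ and $f_4$ are supported on primes.

\medskip
\textbf{Case 1: $N_2N_3N_4\le T$, or $\max(N_1N_4,N_2N_3)\le T$.} The factors fall into two groups of length $O(T)$, and Proposition \ref{prop:Zhang} applies.

\medskip
\textbf{Case 2: $N_2N_3>T$.} Take $(M,D,L)=(N_1N_4,N_2,N_3)$. Then
\[
DL\le(N_1N_2N_3)^{2/3}\ll x^{4/7-2\epsilon/3},\qquad D^2L\le N_1N_2N_3\ll x^{6/7}.
\]
So Proposition \ref{prop:Triple}(a) applies.

\medskip
\textbf{Case 3: $N_1N_4>T$ and $N_2N_3N_4>T$.} Take $L=N_4$, and let $D\le M$ be the numbers $N_1$ and $N_2N_3$ in increasing order. Then $DL>T$ and $DL^4\le N_1N_4^4\ll xN_4\ll x^{5/4}$. So Proposition \ref{prop:Triple}(b) applies.

\medskip
If Cases 1 and 2 both fail then Case 3 holds, so the proof is complete.
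\end{proof}

It remains to prove Propositions \ref{prop:Short}, \ref{prop:Zhang} and \ref{prop:Triple}.

\section{Preparatory lemmas}

If $G$ is smooth with compact support and $P$ has period $c$, Poisson summation reads
\begin{equation}\label{eq:Poisson}
\sum_nG(n)P(n)=\frac1c\sum_{h\in\mathbb Z}\widehat G\Bigl(\frac hc\Bigr)\sum_{b\Mod c}P(b)e\Bigl(\frac{bh}c\Bigr).
\end{equation}
All parameters in this section are at most $x^{O(1)}$.

\begin{lemma}[Weil]\label{lem:Weil}
We have $|S(m,n;c)|\le\tau(c)(m,n,c)^{1/2}c^{1/2}$ and $|S(m,0;c)|\le(m,c)$. Consequently, for a weight $g$,
\[
\sum_{(n,c)=1}g\Bigl(\frac nN\Bigr)e\Bigl(\frac{b\ov n}c\Bigr)\lap c^{1/2}+\frac{N(b,c)}c.
\]
\end{lemma}

\begin{proof}
The first bound is \cite[Corollary 11.12]{IK}, and the second is the usual bound for a Ramanujan sum. Insert them in \eqref{eq:Poisson} for $h\ne0$ and $h=0$ respectively.
\end{proof}

\begin{lemma}[Deshouillers--Iwaniec]\label{lem:DI12}
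For $C,D,N,R,S\ge1$ and complex numbers $B_{n,r,s}$,
\[
\sum_{\substack{0<|n|\le N\\ r\asymp R,\ s\asymp S}}B_{n,r,s}\sum_{\substack{c,d\\(rd,sc)=1}}\psi\Bigl(\frac cC\Bigr)\psi\Bigl(\frac dD\Bigr)e\Bigl(\frac{n\,\ov{rd}}{sc}\Bigr)\lap\|B\|_2\,\mathscr I,
\]
where $\mathscr I^2=CS(RS+N)(C+DR)+C^2DS\sqrt{(RS+N)R}+D^2NR$.
\end{lemma}

\begin{proof}
This is \cite[Theorem 12]{DI}, in the corrected form of \cite[Lemma 2.1]{BFICorr}. Negative $n$ are covered by complex conjugation.
\end{proof}

\begin{lemma}[Deshouillers--Iwaniec, Kim--Sarnak]\label{lem:DI9}
Let $r,s$ be coprime positive integers, $1\le Y,Z\le s$ and $C\gg1$. For a weight $g$ and complex numbers $u_m,v_n$,
\[
\sum_{m\sim Y}u_m\sum_{n\sim Z}v_n\sum_{(c,r)=1}g\Bigl(\frac cC\Bigr)S(m\ov r,\pm n;sc)\lap s\sqrt r\,C\Bigl(\frac{s\sqrt r\,C}{\sqrt{YZ}}\Bigr)^{7/32}\|u\|_2\|v\|_2.
\]
\end{lemma}

\begin{proof}
Put $W=s\sqrt r\,C$. By \cite[Theorem 9]{DI} (a misprint there is pointed out in \cite[\S18]{Maynard}), the sum is
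\[
\lap\Bigl(1+\frac W{\sqrt{YZ}}\Bigr)^{\vartheta}\frac{(W+\sqrt{YZ}+C\sqrt{sY})(W+\sqrt{YZ}+C\sqrt{sZ})}{W+\sqrt{YZ}}\|u\|_2\|v\|_2.
\]
Here $\vartheta=\max(0,1-4\lambda_1)^{1/2}$, and $\lambda_1$ is the least positive Laplace eigenvalue for $\Gamma_0(rs)$. By \cite{KS} we have $\vartheta\le7/32$. Under our hypotheses $\sqrt{YZ}$, $C\sqrt{sY}$ and $C\sqrt{sZ}$ are all $O(W)$.
\end{proof}

\begin{lemma}[Barban--Davenport--Halberstam]\label{lem:BDH}
Let $\beta$ be admissible of length $N$, and let $V(d)$ be the sum of $\Delta(\beta;d,b)^2$ over the reduced classes $b$ modulo $d$. Then $\sum_{d\ll N/w}V(d)\ll N^2\cL^{-A}$.
\end{lemma}

\begin{proof}
We recall the standard argument; compare \cite[Theorem 0]{BFI1}. We have $V(d)=\phi(d)^{-1}\sum_{\chi\ne\chi_0}|\sum_n\beta_n\chi(n)|^2$. Write $d=d_1d_2$, where $d_1$ is the conductor of $\chi$, and fix $d_2$. The large sieve, applied to $\beta_n\one_{(n,d_2)=1}$, bounds the terms with $d_1>\cL^B$ by $N^2\cL^{O(1)-B}/\phi(d_2)$. For $d_1\le\cL^B$ use \eqref{eq:SW}; the condition $(n,d_2)=1$ changes a character sum by only $O(N\cL^{O(1)}/w)$. Sum over $d_2$ and take $B$ large.
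\end{proof}

\section{Dispersion estimates}

We allow two choices of amplifier. Either $E=1$ and $\mathcal A=\{1\}$, or $E=x^{5\eta}$ and $\mathcal A$ is the set of primes $t\sim E$. The second is used only for Proposition \ref{prop:Triple}(b). Put
\[
\varpi(k)=\frac1{\#\mathcal A}\sum_{t\in\mathcal A,\ t\mid k}t.
\]
Note that $t/\#\mathcal A\ll\cL$, and that $\varpi=1$ when $E=1$.

Suppose that $n_1-n_2=qk$ and $(n_1r_2,n_2r_1)=(q,r_1r_2)=1$. Then also $(q,n_1n_2)=1$, and we define
\[
\Phi_1=\frac{\ov{n_1r_2}}{qr_1}+\frac{\ov{n_2qr_1}}{r_2},\qquad\Phi_2=\frac{k\,\ov{n_2r_1}}{n_1r_2}.
\]
Applying $\ov u/v+\ov v/u\equiv1/(uv)\Mod1$ to the first term of $\Phi_1$ gives
\begin{equation}\label{eq:Phases}
\Phi_1\equiv\Phi_2+\frac1{n_1qr_1r_2}\Mod1.
\end{equation}

\begin{proposition}[Reduction to an exponential sum]\label{prop:Dispersion}
Let the list $M,N$ be full, let $\alpha$ be divisor-bounded of length $M$, and let $\beta$ be admissible of length $N$. Let $U,R\ge1$, and let $c_{q,r}\in[-1,1]$ vanish unless $r\asymp R$, $P^-(r)>w$ and $(q,r)=(qr,a)=1$. Suppose that
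\[
N\ge wUE,\qquad H:=|a|x^\eta UR^2/M\le x^{1/2},
\]
and that either \textup{(i)} $\sum_n\beta_n=0$, or \textup{(ii)} $E=1$ and $M\ge wUR$. Choose $\Phi\in\{\Phi_1,\Phi_2\}$ and put
\begin{multline*}
\sE=\sum_{q,r_1,r_2}\psi\Bigl(\frac qU\Bigr)\psi\Bigl(\frac{vqr_1r_2}{UR^2}\Bigr)c_{q,r_1}c_{q,r_2}\\
\times\sum_{\substack{n_1-n_2=qk\\(n_1r_2,n_2r_1)=1}}\varpi(k)\beta_{n_1}\beta_{n_2}\sum_{0<|h|\le H}\xi_he(h\Phi).
\end{multline*}
Assume that
\begin{equation}\label{eq:Target}
\sE\ll x^{-\eta}N^2R^2
\end{equation}
for all $v\asymp1$ and all complex $|\xi_h|\le1$ supported on multiples of $a$. Then
\[
\sum_{q\asymp U}\Bigl|\sum_rc_{q,r}\Delta(\alpha*\beta;qr,a)\Bigr|\ll x\cL^{-A}.
\]
\end{proposition}

\begin{proof}
Call a quantity \emph{small} if it is $O(MN^2U^{-1}\cL^{-A})$ for every $A$. Put
\[
B=\sum_n\beta_n,\quad C_q=\sum_r\frac{c_{q,r}}r,\quad\mu_q=\frac{BC_q}{\phi(q)},\quad G_q(m)=\sum_rc_{q,r}\sum_{n:\ mn\equiv a\Mod{qr}}\beta_n.
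\]

\textbf{Step 1: Cauchy--Schwarz.} Since $r$ and $n$ have no prime factors $p\le w$,
\[
\frac1{\phi(qr)}\sum_{(mn,qr)=1}\alpha_m\beta_n=\frac B{r\phi(q)}\sum_{(m,q)=1}\alpha_m+O\Bigl(\frac{x\cL^{O(1)}}{qrw}\Bigr).
\]
The sum to be estimated is thus at most $\sum_{q\asymp U}\sum_{(m,q)=1}|\alpha_m||G_q(m)-\mu_q|+O(x\cL^{-A})$. By Cauchy--Schwarz it suffices to show that the non-negative quantity
\[
\mathscr V=\sum_q\psi\Bigl(\frac qU\Bigr)\sum_{(m,q)=1}\psi\Bigl(\frac mM\Bigr)(G_q(m)-\mu_q)^2
\]
is small. We claim that $\mathscr V=\mathscr W-\mathscr M$ up to a small error, where
\[
\mathscr W=\sum_{q,m}\psi\Bigl(\frac qU\Bigr)\psi\Bigl(\frac mM\Bigr)G_q(m)^2,\qquad\mathscr M=M\widehat\psi(0)B^2\sum_q\psi\Bigl(\frac qU\Bigr)\frac{C_q^2}{q\phi(q)}.
\]
Indeed $G_q(m)=0$ unless $(m,q)=1$, so in case (i) there is nothing to prove. In case (ii), expand the square and use the elementary estimates
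\begin{align*}
\sum_m\psi\Bigl(\frac mM\Bigr)G_q(m)&=\frac{M\widehat\psi(0)BC_q}q+O\Bigl(\Bigl(R+\frac M{qw}\Bigr)N\cL^{O(1)}\Bigr),\\
\sum_{(m,q)=1}\psi\Bigl(\frac mM\Bigr)&=\frac{M\widehat\psi(0)\phi(q)}q+O(\tau(q)).
\end{align*}
It remains to show that $\mathscr W$ is at most $\mathscr M$ plus a small error.

\medskip
\textbf{Step 2: The amplifier.} The $n$ occurring in $G_q(m)$ lie in one class modulo $q$. Split this into $t$ classes modulo $qt$, apply Cauchy--Schwarz, and average over $t\in\mathcal A$. This gives
\begin{equation}\label{eq:W}
\mathscr W\le\sum_{q,r_1,r_2}\psi\Bigl(\frac qU\Bigr)c_{q,r_1}c_{q,r_2}\sum_{n_1-n_2=qk}\varpi(k)\beta_{n_1}\beta_{n_2}\sum_{\substack{m:\ mn_1\equiv a\Mod{qr_1}\\\phantom{m:\ }mn_2\equiv a\Mod{qr_2}}}\psi\Bigl(\frac mM\Bigr).
\end{equation}

\textbf{Step 3: Common factors.} For given $q\asymp U$, $n_1$ and a prime $p>w$,
\begin{equation}\label{eq:Rare}
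\sum_{\substack{n_2\asymp N\\n_1-n_2=qk,\ p\mid k}}\varpi(k)\ll\cL\sum_{t\in\mathcal A}\Bigl(1+\frac N{U[p,t]}\Bigr)\ll\frac{N\cL}{Uw}.
\end{equation}
Without the condition $p\mid k$ the sum is $O(N\cL/U)$.

The congruences in \eqref{eq:W} force $(mn_i,qr_i)=1$. If $(n_1r_2,n_2r_1)>1$, then some prime $p>w$ divides both $n_i$ or both $r_i$. In either case $p\mid k$, and $p\mid n_i(mn_i-a)$ for $i=1,2$. For given $m,n_1,n_2$ there are at most $\tau(mn_1-a)^2+\tau(mn_2-a)^2$ pairs $r_1,r_2$, and by symmetry we need only consider the first term. For given $m,n_1$ there are at most $\tau(mn_1-a)$ values of $q$ and $O(\cL)$ values of $p$. By \eqref{eq:Rare} these terms contribute
\[
\ll\frac{N\cL^{O(1)}}{Uw}\sum_{m\asymp M}\sum_{n_1\asymp N}\tau(mn_1-a)^3\ll\frac{MN^2\cL^{O(1)}}{Uw},
\]
which is small. We may therefore impose $(n_1r_2,n_2r_1)=1$.

\medskip
\textbf{Step 4: Non-zero frequencies.} Now $m$ runs over a single class $m_0$ modulo $qr_1r_2$, with $m_0/(qr_1r_2)\equiv a\Phi_1\Mod1$. By \eqref{eq:Poisson} the sum over $m$ is
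\[
\frac M{qr_1r_2}\sum_h\widehat\psi\Bigl(\frac{hM}{qr_1r_2}\Bigr)e(ah\Phi_1)=\frac M{UR^2}\sum_he(ah\Phi_1)\int\psi\Bigl(\frac{vqr_1r_2}{UR^2}\Bigr)e\Bigl(-\frac{hvM}{UR^2}\Bigr)dv.
\]
The terms with $|ah|>H$ contribute $O(x^{-100})$. On renaming $ah$ as $h$, the other terms with $h\ne0$ contribute $\ll M(UR^2)^{-1}\sup_{v,\xi}|\sE|$, with $\Phi=\Phi_1$. By \eqref{eq:Phases}, passing to $\Phi_2$ changes $\sE$ by
\[
\lap N^2R^2\cdot\frac{H^2}{NUR^2}\lap\frac{N^2R^2H}x\le x^{-1/2}N^2R^2.
\]
So for either choice of $\Phi$ these terms are small, by \eqref{eq:Target}.

\medskip
\textbf{Step 5: The zero frequency.} In the term $h=0$ we relax $(n_1r_2,n_2r_1)=1$ to $(n_1,q)=1$. The added terms with $(n_1,n_2)>1$ are small by \eqref{eq:Rare}. So are the others, since for fixed $n_1,n_2$ the sum of $1/(r_1r_2)$ over the pairs with $(r_1,r_2)(r_1,n_1)(r_2,n_2)>1$ is $O(\cL/w)$. The support of $\beta$ is coprime to every $t\in\mathcal A$, so we are left with
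\[
M\widehat\psi(0)\sum_q\psi\Bigl(\frac qU\Bigr)\frac{C_q^2}q\sum_{t\in\mathcal A}\frac t{\#\mathcal A}\biggl(V(qt)+\frac1{\phi(qt)}\Bigl(\sum_{(n,q)=1}\beta_n\Bigr)^2\biggr).
\]
We have $C_q\ll1$, and an integer arises as $qt$ in $O(\cL)$ ways. Hence the terms $V(qt)$ are small by Lemma \ref{lem:BDH}. We may replace the sum over $n$ by $B$, from which it differs by $O(N\cL^{O(1)}/w)$. The result is $\mathscr M$, because either $B=0$ or $\mathcal A=\{1\}$.
\end{proof}

In the next two sections we take $E=1$ and write each $d\in\mathcal D$ as $qr$, by grouping the factors $q_0,q_1,q_2$ in a fixed way with $q_0\mid q$. We let $c_{q,r}$ be the sign of $\Delta(\alpha*\beta;d,a)$ for these pairs, and $0$ for all others. Then $UR=Q$, and the conclusion of Proposition \ref{prop:Dispersion} says that $\alpha*\beta$ is negligible. We always have $H\approx UR^2N/x$. We may assume $H\ge1$, as otherwise $\sE=0$.

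\section{Estimates with a short prime factor}

In this section we prove Proposition \ref{prop:Short}. Take
\[
(q,r)=\begin{cases}(q_0,q_1q_2)&\text{if }N\le x^{1/8},\\(q_0q_1,q_2)&\text{if }N>x^{1/8}.\end{cases}
\]
We have $N\ge wU$: in the first case because $N\gg y$, and in the second by \eqref{eq:Q1}. Also $M\ge wQ$ and $H\lap x^{1/21}N$. So Proposition \ref{prop:Dispersion}(ii) applies, and we verify \eqref{eq:Target} with $\Phi=\Phi_2$. In $\sE$ the numbers $n_1,n_2$ are distinct primes, so $k\ne0$ and $(k,n_1n_2)=1$.

\subsection{Small divisor estimates: \texorpdfstring{$N\le x^{1/20}$}{N at most x\^{}(1/20)}}\label{sec:Small}
Here $U\approx1$ and $R\approx Q$. Use the factorization of $qr_2\in\mathcal D$ to write $r_2=su$ with $u\sim Q_1$ and $s\sim Q_2$. Fix $q,n_1,s$, for which there are $\lap NQ_2$ choices, and call the remaining sum $\sE'$. Apply Cauchy--Schwarz in $r_1$. Inside the square are the triples $(h,n_2,u)$, of which there are $O(I)$, where $I=HNQ_1$. Expanding gives
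\[
|\sE'|^2\ll R\sum_{h,n_2,u}\ \sum_{h',n_2',u'}\Bigl|\sum_{(r_1,c)=1}g\Bigl(\frac{r_1}R\Bigr)e\Bigl(\frac{b\,\ov{r_1}}c\Bigr)\Bigr|.
\]
Here $g$ is a weight depending on the outer variables, $c=n_1suu'\approx NQQ_1$, and $b$ is an integer with
\[
bn_2n_2'\equiv\ell\Mod c,\qquad\ell:=hkn_2'u'-h'k'n_2u.
\]

If $\ell=0$ then $k'\mid hku'$, because $(k',n_2')=1$. Given $h,n_2,u'$, there are thus $\lap1$ choices for $k'$. Each determines $n_2'=n_1-qk'$ and then $h'u$. So there are $\lap I$ terms with $\ell=0$.

If $\ell\ne0$ then $(b,c)\le|\ell|\ll HN^2Q_1$. By Lemma \ref{lem:Weil} the inner sum is $\lap(NQQ_1)^{1/2}+HN$. The first term dominates, since $HN\lap x^{1/21+1/10}$. Therefore $|\sE'|^2\lap Q^2I+QI^2(NQQ_1)^{1/2}$, and
\[
\frac{|\sE|^2}{N^4R^4}\lap\frac H{NQ_1}+H^2\Bigl(\frac{NQ_1}Q\Bigr)^{1/2}\approx\frac{Q^2}{xQ_1}+\Bigl(\frac{Q_1Q^7N^5}{x^4}\Bigr)^{1/2}.
\]
By \eqref{eq:Q} and \eqref{eq:Q1} this is $\lap x^{-3\epsilon}+x^{-1/120}$, which proves \eqref{eq:Target}.

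\subsection{Fouvry-style estimates: \texorpdfstring{$N>x^{1/20}$}{N above x\^{}(1/20)}}\label{sec:Fouvry}
In this range
\begin{equation}\label{eq:HU}
HU\approx Q^2N/x\lap x^{-1/420}N^2.
\end{equation}
Colour the primes red or blue, independently and with equal probability. For distinct $n_1,n_2$, the event that $n_1$ is red and $n_2$ is blue has probability $1/4$. It is therefore enough to bound $\sE$ with this restriction, for an arbitrary colouring. (This takes the place of \cite[Lemme 6]{Fouvry}.) Cauchy--Schwarz in $q,r_1,r_2$ gives $|\sE|^2\ll UR^2\mathscr F$, where
\[
\mathscr F=\sum_{\mathbf n}\beta_{n_1}\beta_{n_2}\beta_{n_1'}\beta_{n_2'}\sum_{h,h'}\xi_h\ov{\xi_{h'}}\sum_{r_1,r_2}\psi\Bigl(\frac{r_1}R\Bigr)\psi\Bigl(\frac{r_2}R\Bigr)e\Bigl(\frac{\ell\,\ov{n_2n_2'r_1}}{n_1n_1'r_2}\Bigr).
\]
Here $\mathbf n=(q,n_1,n_2,n_1',n_2')$, with $q\asymp U$, $n_1-n_2=qk$ and $n_1'-n_2'=qk'$, and
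\[
\ell=hkn_1'n_2'-h'k'n_1n_2\ll HN^3/U.
\]
Because of the colouring, the coprimality conditions amount to $(n_1n_1'r_2,n_2n_2'r_1)=1$.

If $\ell=0$ then $n_1'n_2'\mid h'n_1n_2$. So each of the $O(N^2H)$ choices of $q,n_1,n_2,h'$ leaves $\lap1$ choices of $n_1',n_2',h$. These terms contribute $\lap R^2N^2H$ to $\mathscr F$.

To the other terms we apply Lemma \ref{lem:DI12}, with $(c,d,n,r,s)=(r_2,r_1,\ell,n_2n_2',n_1n_1')$. This gives the bound $\|B\|_2\mathscr I$, with
\[
\mathscr I^2\lap R^2N^8Z+R^3N^5Z^{1/2},\qquad Z=1+\frac{Q^2}{xU^2}.
\]
To estimate $\|B\|_2$, note that $n_1n_1'$ and $n_2n_2'$ determine $\mathbf n$ up to $\lap1$ possibilities. Let $P$ be the product of those $n_i$ with $n_i\ne n_i'$. Then $(P,kn_1'n_2')=1$, so $\mathbf n$ and $\ell$ determine $h$ modulo $P$, and $h$ then determines $h'$. The number of $\mathbf n$ for which $P$ has two, one or no prime factors is $O(N^4/U)$, $O(N^3/U)$ or $O(N^2)$ respectively. Hence, by \eqref{eq:HU},
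\[
\|B\|_2^2\lap\sum_{\mathbf n}H^2\Bigl(1+\frac HP\Bigr)\ll H^2\Bigl(\frac{N^4}U+HN^2\Bigr)\ll\frac{H^2N^4}U.
\]
Altogether,
\[
\frac{|\sE|^2}{N^4R^4}\lap\frac{HU}{N^2}+\Bigl(\frac{UQ^2N^6Z}{x^2}+\frac{Q^3N^3Z^{1/2}}{x^2}\Bigr)^{1/2}.
\]
If $N\le x^{1/8}$, then $U\approx1$ and $Z\lap x^{1/21}$, and the expression in parentheses is $\lap x^{-13/84}+x^{-5/168}$. If $x^{1/8}<N\ll z$, then $U\approx Q_1$ and $Z\lap1$, and by \eqref{eq:Q} and \eqref{eq:Q1} it is $\lap x^{-1/35+6\epsilon}+x^{-6\epsilon}$. With \eqref{eq:HU} this proves \eqref{eq:Target}, and Proposition \ref{prop:Short} follows.\qed

\section{Zhang-style estimates near \texorpdfstring{$x^{1/2}$}{x\^{}(1/2)}}\label{sec:Zhang}

\begin{proof}[Proof of Proposition \ref{prop:Zhang}]
Take $(q,r)=(q_0q_2,q_1)$, so that $U=Q/Q_1$ and $R=Q_1$. By \eqref{eq:Q},
\[
M\ge N\gap x^{1-\epsilon}/Q\gap x^{2\epsilon}U.
\]
Hence $H\lap x^{-2\epsilon}R^2\lap x^{1/5}$, and Proposition \ref{prop:Dispersion}(i) applies. We take $\Phi=\Phi_1$.

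Apply Cauchy--Schwarz in the $O(N^2)$ triples $q,n_1,n_2$, relax $(n_1,n_2)=1$ to $(n_1,q)=1$, and expand. With $s_i=r_ir_i'$, this gives
\[
|\sE|^2\lap N^2\sum_{q\asymp U}\ \sum_{h,r_1,r_2}\ \sum_{h',r_1',r_2'}|\Sigma|,
\]
where $(q,s_1s_2)=1$ and
\[
\Sigma=\sum_{\substack{n_1\equiv n_2\Mod q\\(n_1,qs_1)=(n_2,s_2)=1}}\psi\Bigl(\frac{n_1}N\Bigr)\psi\Bigl(\frac{n_2}N\Bigr)e\Bigl(\frac{b_1\ov{n_1}}{qs_1}+\frac{b_2\ov{n_2}}{s_2}\Bigr).
\]
The integers $b_1,b_2$ do not depend on $n_1,n_2$, and they satisfy
\[
b_1s_2\equiv\ell\Mod{qs_1},\qquad b_2qs_1\equiv\ell\Mod{s_2},\qquad\ell:=hr_1'r_2'-h'r_1r_2.
\]
For each $q$ there are $\lap HR^2$ terms with $\ell=0$, and for these we use $\Sigma\ll N^2/U$.

Let $\ell\ne0$. Applying \eqref{eq:Poisson} to $n_2$ and then to $n_1$ gives
\[
\Sigma=\frac{N^2}{q^2s_1s_2}\sum_{j_1,j_2}\widehat\psi\Bigl(\frac{j_1N}{qs_1}\Bigr)\widehat\psi\Bigl(\frac{j_2N}{qs_2}\Bigr)S(b_1,j_1+j_2s_1\ov{s_2};qs_1)\,S(b_2,j_2\ov q;s_2),
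\]
where $\ov{s_2}$ is taken modulo $q$. Since $N\ll x^{1/2}\lap qs_i$, Lemma \ref{lem:Weil} yields
\[
\Sigma\lap U^{1/2}R^2(\ell,qs_1)^{1/2}(\ell,s_2)^{1/2}\le U^{1/2}R^2(\ell,q)\bigl((\ell,s_1)+(\ell,s_2)\bigr).
\]

The greatest common divisors are $\lap1$ on average. First, $\sum_q(\ell,q)\lap U$. Next fix $h,h',r_2,r_2'$, and write $r_1=fu$ and $r_1'=fu'$ with $(u,u')=1$. Then $\ell=f\ell_0$, where $\ell_0\ne0$ does not depend on $f$, and
\[
(\ell,s_1)\le f\,(\ell_0,f)\,(hr_2',u)\,(h'r_2,u').
\]
Summing over $f\ll R/u$, then over $u'\asymp u$, and then over $u$, we get $\sum_{r_1,r_1'}(\ell,s_1)\lap R^2$. The same argument applies to $s_2$. So the terms with $\ell\ne0$ have $\sum|\Sigma|\lap U^{3/2}R^6H^2$, and
\[
\frac{|\sE|^2}{N^4R^4}\lap\frac H{R^2}+\frac{U^{3/2}R^2H^2}{N^2}\approx\frac H{R^2}+\Bigl(\frac{Q_1^5Q^7}{x^4}\Bigr)^{1/2}\lap x^{-3\epsilon/2}
\]
by \eqref{eq:Q}. This proves \eqref{eq:Target}.
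\end{proof}

\section{Bombieri--Friedlander--Iwaniec-style estimates}\label{sec:BFI}

It remains to prove Proposition \ref{prop:Triple}. Put $\beta=\gamma*\lambda$ and $N=DL$, so that $\beta$ is admissible with sum zero. In Proposition \ref{prop:Dispersion} take $U=Q$, $R=1$, $c_{q,r}=\one_{r=1}\one_{(q,a)=1}$ and $\Phi=\Phi_2$. Take $E=1$ in case (a) and $E=x^{5\eta}$ in case (b). Let $K=N/Q$. Since $DL\ge T$ and $D\le M$,
\begin{equation}\label{eq:HK}
K\ge x^\epsilon,\qquad H\approx\frac{QN}x\gap x^\epsilon,\qquad HK=\frac{|a|x^\eta N}M\ll x^\eta L.
\end{equation}
In particular $H,K\lap x^{-\epsilon}L$. In both cases $L\le x^{1/3}$, so Proposition \ref{prop:Dispersion}(i) applies.

In $\sE$, open $\varpi(k)$ by writing $k=tj_0$, and detect $(q,a)=1$ by $\sum_{f\mid(q,a)}\mu(f)$. For fixed $f\mid a$ put $j=fj_0$. Then $n_1-n_2=(q/f)tj$ and $hk=(h/f)tj$, where $h/f$ is an integer because $a\mid h$. Rename $h/f$ as $h$, write $n_1=dl$ and $n_2=c$, and normalize so that $|\lambda_l|\le1$. For some weight $g$ and some $|\xi_h|\le1$ we obtain
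\[
\sE\ll\cL^{O(1)}\sum_{0<|j|\ll K/E}\ \sum_{c\asymp N}\ \sum_{d\asymp D}|W(j,c,d)|,
\]
where
\[
W(j,c,d)=\sum_{t\in\mathcal A}\frac tE\sum_{\substack{l:\ dl\equiv c\Mod{tj}\\(c,dl)=1}}\lambda_l\,g\Bigl(\frac{dl-c}{tjQ}\Bigr)\sum_{0<|h|\le H}\xi_he\Bigl(\frac{htj\,\ov c}{dl}\Bigr).
\]
There are $O(KND/E)$ triples $j,c,d$, and $N^4/(KND)=NLQ$. By Cauchy--Schwarz, \eqref{eq:Target} will follow from
\begin{equation}\label{eq:BTarget}
\mathscr B:=\sum_{j,c,d}|W(j,c,d)|^2\ll x^{-3\eta}E\cdot NLQ.
\end{equation}

The same coefficients appear in both cases when the square is expanded. Fix $t,t'\in\mathcal A$. For primes $l,l'\asymp L$ put
\[
\theta_m=\theta_m(l,l')=\sum_{htl'-h't'l=m}\xi_h\ov{\xi_{h'}},
\]
which is supported on $|m|\lap HL$. Since $l>|h|t$, the equation $htl'=h't'l$ forces $l=l'$. Let $\mathcal J$ be the set of $(j,l,l')$ with $0<|j|\ll K$ and $l\equiv l'\Mod j$.

\begin{lemma}[Counting lemma]\label{lem:Count}
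We have $\#\mathcal J\lap L^2$, and for $Y\ge1$,
\[
\sum_{(j,l,l')\in\mathcal J}\ \sum_{0<|m|\le Y}|\theta_m(l,l')|^2\lap YHL.
\]
\end{lemma}

\begin{proof}
A pair $l\ne l'$ admits $\lap1$ values of $j$, and there are $O(KL)$ triples with $l=l'$. This gives the first claim.

If $l\ne l'$, then $m$ determines $h$ modulo $l$, and $2H<l$, so $|\theta_m|\le1$. There are $O(YHL)$ choices of $m,h,l'$, and then $l$ divides the non-zero integer $htl'-m$. If $l=l'$, then $l\mid m$ and $|\theta_m|\le2H$. These terms contribute $\ll KL\cdot(Y/L)\cdot H^2$, which is $\lap YHL$ by \eqref{eq:HK}.
\end{proof}

\subsection{Case (a)}\label{sec:CaseA}
Here $t=1$. For $|j|\sim J$, Fourier inversion gives
\[
g\Bigl(\frac{dl-c}{jQ}\Bigr)=\int\frac{|j|Q}d\,\widehat g\Bigl(\frac{\omega jQ}d\Bigr)e\Bigl(-\frac{\omega c}d\Bigr)\,e(\omega l)\,d\omega.
\]
The factor multiplying $e(\omega l)$ is $\ll\Omega(1+\Omega|\omega|)^{-2}$, where $\Omega=JQ/D$, uniformly in $j,c,d$. At the cost of a factor $O(\cL)$ in $\mathscr B$ we may therefore delete $g$, and replace $\lambda_l$ by $\lambda_l'=\lambda_le(\omega l)$ for a single $\omega$.

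If $(c,d)=1$, the congruence $dl\equiv c\Mod j$ confines $l$ to at most one class modulo $j$. We bound the square by the sum of the corresponding squares over \emph{all} classes, and expand. This gives
\[
\mathscr B\lap\sum_{(j,l,l')\in\mathcal J}\lambda_l'\ov{\lambda_{l'}'}\sum_m\theta_m\sum_{\substack{c,d\\(c,dll')=1}}\psi\Bigl(\frac cN\Bigr)\psi\Bigl(\frac dD\Bigr)e\Bigl(\frac{jm\,\ov c}{dll'}\Bigr).
\]
The terms with $m=0$ contribute $O(KLH\cdot ND)$. To the rest we apply Lemma \ref{lem:DI12}, with $(d,c,jm,1,ll')$ in the role of $(c,d,n,r,s)$. The products $jm$ and $ll'$ determine $j,m,l,l'$ up to $\lap1$ possibilities, so Lemma \ref{lem:Count} gives $\|B\|_2\lap HL$. Since $|jm|\lap KHL\lap L^2$ and $L\le D$,
\[
\mathscr I^2\lap D^2L^5+D^3L^4\ll N^{7/2}.
\]
By \eqref{eq:HK} and the hypotheses in (a),
\[
\frac{\mathscr B}{NLQ}\lap\frac{KHD}Q+\frac{H\mathscr I}{NQ}\lap\frac{D^3L^2}{xQ}+\frac{N^{7/4}}x\lap x^{-1/14}+x^{-7\epsilon/8}.
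\]
This proves \eqref{eq:BTarget}.

\subsection{Case (b)}\label{sec:CaseB}
This time we keep both $g$ and the congruence. Insert $\psi(d/D)$, extend $c$ to all integers, and expand the square.

On the diagonal $m=0$ we have $l=l'$ and $ht=h't'$, which leaves $O(LHE\cL)$ choices of these variables. For each of them, and each $j$ and $d$, there are $O(Q)$ values of $c$. By \eqref{eq:HK} the diagonal contributes
\[
\ll LHE\cL\cdot\frac KE\cdot DQ=\cL\,HK\cdot NQ\ll\cL x^\eta NLQ.
\]
This is acceptable in \eqref{eq:BTarget}, because $E=x^{5\eta}$. It is the only point where the amplifier is needed.

For the terms with $m\ne0$ we fix $t,t'$, at a cost of $E^2\lap1$. Put
\[
r=[t,t']\lap1,\qquad\kappa=|j|r,\qquad s=ll'.
\]
We have $(\kappa,s)=1$, since $\kappa\lap x^{-\epsilon}L$. The conditions on $c$ are $c\equiv dl\Mod{tj}$, $c\equiv dl'\Mod{t'j}$ and $(c,ds)=1$. They force $(d,\kappa)=1$ and $l\equiv l'$ modulo $(tj,t'j)$, so that $(j,l,l')\in\mathcal J$. The two congruences then read $c\equiv dl_0\Mod\kappa$, with $l_0$ independent of $d$. Thus we must bound the sum, over a subset of $\mathcal J$, of $|\Sigma|$, where
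\begin{gather*}
\Sigma=\sum_{m\ne0}\theta_m\sum_{(d,\kappa)=1}\psi\Bigl(\frac dD\Bigr)\sum_{\substack{c\equiv dl_0\Mod\kappa\\(c,ds)=1}}\Psi_d(c)\,e\Bigl(\frac{jm\,\ov c}{ds}\Bigr),\\
\Psi_d(c)=g\Bigl(\frac{dl-c}{tjQ}\Bigr)g\Bigl(\frac{dl'-c}{t'jQ}\Bigr).
\end{gather*}
By \eqref{eq:Poisson} and the Chinese remainder theorem, the sum over $c$ equals
\[
\frac1{\kappa ds}\sum_n\widehat{\Psi_d}\Bigl(\frac n{\kappa ds}\Bigr)e\Bigl(\frac{nl_0\ov s}\kappa\Bigr)S(\pm m\ov r,n;ds),
\]
where $\pm$ is the sign of $j$. Here we used $S(jm,n\ov\kappa;ds)=S(jm\ov\kappa,n;ds)$. Since $\Psi_d^{(i)}\ll_i(|j|EQ)^{-i}$, we may truncate at $|n|\le x^\eta EKL$ with an error $O(x^{-100})$.

Now substitute $c=du$ in the Fourier integral:
\[
\frac1d\,\widehat{\Psi_d}\Bigl(\frac n{\kappa ds}\Bigr)=\int g\Bigl(\frac{d(l-u)}{tjQ}\Bigr)g\Bigl(\frac{d(l'-u)}{t'jQ}\Bigr)e\Bigl(-\frac{nu}{\kappa s}\Bigr)\,\mathrm du.
\]
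This separates $n$ from $d$. The integrand vanishes unless $|l-u|,|l'-u|\ll|j|EQ/D\le\kappa Q/D$. For each such $u$, the product of the first two factors with $\psi(d/D)$ is $g_u(d/D)$ for a weight $g_u$. Hence, for some $u$ and some $|v_n|\le1$,
\[
\Sigma\ll\frac Q{DL^2}\Bigl|\sum_{m\ne0}\theta_m\sum_{|n|\le x^\eta EKL}v_n\sum_{(d,\kappa)=1}g_u\Bigl(\frac dD\Bigr)S(\pm m\ov r,n;ds)\Bigr|+x^{-50}.
\]

For $n=0$ the Kloosterman sum is at most $|m|\lap HL$, and $\sum_m|\theta_m|\ll H^2$. Summed over $\mathcal J$, these terms give $\lap QLH^3$. This is acceptable, since $N^2\ll xL\le x^{4/3}$ and so $H^3/N\approx Q^3N^2/x^3\lap x^{-2/21}$.

For $n\ne0$, split into ranges $|m|\sim Y\lap HL$ and $|n|\sim Z\lap KL$, with fixed signs. Then $Y,Z\le s$ by \eqref{eq:HK}. Write
\[
\one_{(d,\kappa)=1}=\one_{(d,r)=1}\sum_{f\mid(d,j)}\mu(f).
\]
For each $f\mid j$ coprime to $r$, apply Lemma \ref{lem:DI9} with $sf$ in place of $s$ and with $C=D/f$; the sum is empty unless $C\gg1$. The contribution to $\Sigma$ is
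\[
\lap Q\Bigl(\frac{DL^2}{\sqrt{YZ}}\Bigr)^{7/32}Z^{1/2}\Bigl(\sum_{|m|\sim Y}|\theta_m|^2\Bigr)^{1/2}.
\]
By Cauchy--Schwarz and Lemma \ref{lem:Count}, the sum of the last factor over $\mathcal J$ is $\lap L(YHL)^{1/2}$. The resulting bound increases with $Y$ and $Z$. At $Y\approx HL$ and $Z\approx KL$ we have $DL^2/\sqrt{YZ}\approx x^{1/2}$. The total is therefore
\[
\lap Q\,x^{7/64}HL^2(KL)^{1/2}\approx NLQ\Bigl(\frac{QDL^4}{x^{57/32}}\Bigr)^{1/2}.
\]
Finally, $QDL^4\lap x^{11/21+5/4}=x^{57/32-5/672}$. This proves \eqref{eq:BTarget} in case (b).

Proposition \ref{prop:Triple} follows, and with it Theorems \ref{thm:Main} and \ref{thm:Maynard}.\qed

\end{document}
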